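\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Comp}{\operatorname{Comp}}

\title{Codimension growth of algebras with a unit:\\ a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zaicev and Repov\v s computed the PI-exponents of a family of nonassociative
algebras defined by periodic and Sturmian words, and proved that adjoining a
unit raises each of these exponents by exactly $1$. We obtain both results
from one count of rearrangements of subwords. The proof uses no representation
theory and works over any field. It also recovers their two consequences:
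every real number $\gamma\ge2$ is the PI-exponent of a unital algebra, and the
exponents of finite-dimensional unital algebras are dense in $[2,\infty)$.
\end{abstract}

\section{Introduction}

\subsection{}
The codimension $c_n(A)$ of an algebra $A$ is the number of multilinear
polynomials of degree $n$ that are independent as functions on $A$. The limit
$\exp(A)=\lim\sqrt[n]{c_n(A)}$, when it exists, is the PI-exponent of $A$. For
associative PI-algebras in characteristic zero it exists and is an integer
\cite{GZ1,GZ2}. Without associativity the situation is different. Giambruno,
Mishchenko and Zaicev \cite{GMZ} realized every real number greater than $1$
as a PI-exponent, using algebras built from periodic and Sturmian words.

\subsection{}
Let $A^\#$ be $A$ with an external unit adjoined. Zaicev \cite{Z} gave an
example with a fractional exponent in which $\exp(A^\#)=\exp(A)+1$, and asked
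whether the difference $\exp(A^\#)-\exp(A)$ is always $0$ or $1$. Repov\v s
and Zaicev \cite{RZ1} showed that it is $1$ for the algebras of \cite{GMZ}
with exponent between $1$ and $2$. In \cite{ZR} they introduced a larger family
$A(m,d,w)$, whose exponents fill $(1,\infty)$, computed these exponents, and
proved the same equality. Their proof goes through the cocharacters of $A$ and
$A^\#$. It bounds the colengths, restricts the Young diagrams that can occur,
constructs alternating polynomials for suitable diagrams, and studies the
effect of inserting a row.

Several later papers are close to the subject. For $d=1$, the
$\mathbb Z_2$-graded codimensions of $A$ are estimated by binomial
coefficients in \cite[Section 4]{RZ2}, and words of subexponential complexity
are treated in \cite{ZR2}. The inequality
$c_n(A^\#)\le\sum_k\binom nk c_k(A)$ appears in \cite[Section 3]{RZ3}.
Lemmas 2.1 and 2.2 of that paper quote two general inequalities from earlier
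work. Together they give $\exp(A^\#)=\exp(A)+1$ for every non-nilpotent
algebra that satisfies $x(yz)\equiv0$ and has a PI-exponent. This shortens the
part of \cite{ZR} that concerns the unit, but it leaves the existence and the
value of $\exp(A)$ to the cocharacter computation.

\subsection{}
Our aim is a short proof of both main results of \cite{ZR}: the formula for
$\exp(A)$ (Theorem~\ref{t1}) and the equality $\exp(A^\#)=\exp(A)+1$
(Theorem~\ref{t2}). We treat $A$ and $A^\#$ together, and use none of the
results on codimensions mentioned above. The multiplication table of $A$ is a
single infinite word $u$. Counting the linear equations imposed by
substitutions bounds the codimensions from above. A family of polynomials with
a diagonal evaluation matrix bounds them from below. Both bounds are sums of
multinomial coefficients, so Stirling's formula and the binomial theorem
finish the proof. Apart from these, we need only the classical facts on
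Sturmian words listed in Proposition~\ref{p1}.

Two of the ingredients have earlier sources. The observation that the kernel
of a substitution depends only on a finite subword is used in
\cite[\S3.2]{ZR}, following \cite{GMZ}, to bound multiplicities. Here it is
applied directly to the codimensions. The use of commutators to annihilate the
unit is the idea behind proper polynomials \cite{Sp}. General background can
be found in \cite{GZbook}.

\section{Basic notions}

\subsection{}
Let $F$ be any field, and let $P_n$ be the space of multilinear polynomials in
$n$ fixed variables in the absolutely free nonassociative $F$-algebra. If
$\Id(B)$ is the ideal of identities of an algebra $B$, then
\[
c_n(B)=\dim P_n/(P_n\cap\Id(B)).
\]
A multilinear polynomial is an identity exactly when it vanishes under all
substitutions of basis elements of $B$. These conditions are linear equations
in the coefficients of the polynomial, and $c_n(B)$ is the rank of this system.

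We write $[x,y]=xy-yx$. Products and commutators without inner brackets are
left-normed: $xyz=(xy)z$ and $[x,y,z]=[[x,y],z]$.

\subsection{}
For nonnegative reals $\theta_1,\dots,\theta_q$ with sum $1$, put
$\Phi(\theta_1,\dots,\theta_q)=\prod_i\theta_i^{-\theta_i}$, where $0^0=1$.
This function is continuous. For $0\le\beta\le1$ we set
\[
\Phi_d(\beta)=\Phi\Bigl(\underbrace{\tfrac{1-\beta}{d},\dots,
\tfrac{1-\beta}{d}}_{d},\beta\Bigr).
\]

Let $v$ be a word of length $n$ in a fixed alphabet of $q$ letters, which
occur in $v$ with multiplicities $n_1,\dots,n_q$. The number of distinct
rearrangements of $v$ is $M(v)=n!/(n_1!\cdots n_q!)$. By Stirling's formula,
$\ln j!=j\ln j-j+O(\ln n)$ for $0\le j\le n$ and $n\ge2$. Hence, uniformly
in~$v$,
\begin{equation}\label{stirling}
\frac1n\ln M(v)=\ln\Phi\Bigl(\frac{n_1}n,\dots,\frac{n_q}n\Bigr)
+O\Bigl(\frac{\ln n}{n}\Bigr).
\end{equation}

\subsection{}
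A \emph{subword} is a string of consecutive letters of a word. For an infinite
binary word $w=w_1w_2\ldots$, let $\Comp_w(n)$ be the number of its distinct
subwords of length $n$. The word is \emph{Sturmian} if $\Comp_w(n)=n+1$ for
all $n$. For a periodic word $\Comp_w(n)$ is bounded, so $\Comp_w(n)=O(n)$ in
both cases. The following facts are classical for Sturmian words
\cite[Section 2.1]{L} and immediate for periodic ones.

\begin{propos}\label{p1}
\begin{itemize}
\item[(1)] If $w$ is periodic or Sturmian, there are constants $C$ and
$\alpha\in[0,1]$ such that $|w_{k+1}+\dots+w_{k+t}-\alpha t|\le C$ for all
$k,t\ge0$. The number $\alpha$ is called the slope of $w$.
\item[(2)] For $\alpha\in[0,1]$, the word
$w_k=\lfloor k\alpha\rfloor-\lfloor(k-1)\alpha\rfloor$ has slope $\alpha$. It
is periodic if $\alpha$ is rational, and Sturmian otherwise.
\end{itemize}
\end{propos}

\section{Infinite words and nonassociative algebras}

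\subsection{}
Let $u=u_1u_2\ldots$ be an infinite word in a finite alphabet $\Sigma$. Define
$A(u)$ to be the algebra with basis $\Sigma\cup\{z_0,z_1,\dots\}$ in which
\begin{equation}\label{table}
z_{p-1}u_p=z_p\qquad(p\ge1)
\end{equation}
and all other products of basis elements are zero. Every product lies in the
span of the $z_p$, and right multiplication by any $z_p$ is zero. So only
left-normed products can be nonzero, and \eqref{table} gives the following.
\begin{itemize}
\item[$(*)$] A product of $k+1\ge2$ basis elements of $A(u)$, bracketed in any
way, is zero unless it is a left-normed product $z_pu_{p+1}\cdots u_{p+k}$.
In that case it equals $z_{p+k}$.
\end{itemize}

The algebras of \cite{ZR} are of this kind. Take integers $m\ge2$, $d\ge1$ and
an infinite binary word $w$, and put $m_k=m+w_k$. The algebra $A(m,d,w)$ has a
basis consisting of $a_1,\dots,a_d,b$ and the elements $z^i_{jk}$ with
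$k\ge1$, $1\le i\le d$, $1\le j\le m_k$. Its nonzero products are
\[
z^i_{jk}a_i=z^i_{j+1,k}\ \ (j<m_k),\qquad
z^i_{m_k,k}b=z^{i+1}_{1k}\ \ (i<d),\qquad
z^d_{m_k,k}b=z^1_{1,k+1}.
\]
List the $z^i_{jk}$ as $z_0,z_1,\dots$ in the lexicographic order of
$(k,i,j)$. Then $A(m,d,w)=A(u)$, where $u$ is the concatenation of blocks
\begin{equation}\label{word}
u=U_1U_2\ldots,\qquad
U_k=a_1^{m_k-1}b\;a_2^{m_k-1}b\,\cdots\,a_d^{m_k-1}b.
\end{equation}

\subsection{}
In this subsection $u$ is arbitrary and $A=A(u)$. Put
\[
r_k=M(u_1\ldots u_k),\qquad R_k=\sum_v M(v),
\]
where $v$ runs over the distinct subwords of $u$ of length $k$. In particular,
$r_0=R_0=1$. Let $n\ge1$, and let the variables of $P_{n+1}$ be
$x_0,\dots,x_n$.

\begin{lemma}\label{upper}
$\displaystyle c_{n+1}(A)\le(n+1)R_n$ \ and \
$\displaystyle c_{n+1}(A^\#)\le(n+1)\sum_{k=0}^n\binom nkR_k$.
\end{lemma}

\begin{proof}
We count the equations $\varphi(f)=0$ on $f\in P_{n+1}$, where $\varphi$ is a
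substitution of basis elements of $A^\#$. The value of a monomial is found by
erasing the variables sent to $1$ and multiplying what remains in $A$.

Suppose that at most one variable is sent to a non-unit. Then all monomials
have the same nonzero value, and the equation says that the coefficients of
$f$ sum to zero. The term $k=0$ accounts for this equation.

Suppose that $k+1\ge2$ variables are sent to non-units. By $(*)$, all
monomials vanish unless one variable $x_i$ is sent to some $z_p$ and the other
$k$ are sent to letters forming a rearrangement of
$v=u_{p+1}\ldots u_{p+k}$. In that case $\varphi(f)=\ell(f)z_{p+k}$. Here
$\ell(f)$ is the sum of the coefficients of those monomials which, after the
erasure, are left-normed, begin with $x_i$, and continue with variables whose
values spell $v$. The form $\ell$ depends on $p$ only through $v$. It is
therefore determined by the index $i$, the set of $k$ variables sent to
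letters, the subword $v$, and the rearrangement of $v$. This leaves at most
$(n+1)\binom nkR_k$ equations for each $k$.

For substitutions in $A$, only $k=n$ occurs.
\end{proof}

\begin{lemma}\label{lower}
$\displaystyle c_{n+1}(A)\ge r_n$ \ and \
$\displaystyle c_{n+1}(A^\#)\ge\sum_{k=0}^n\binom nkr_k$.
\end{lemma}

\begin{proof}
For $0\le k\le n$, consider the substitutions that send $x_0$ to $z_0$, send
$k$ of the other variables to letters forming a rearrangement of
$u_1\ldots u_k$, and send the rest to $1$. There are $\binom nkr_k$ of them.
Given such a substitution $\varphi$, list the indices $1,\dots,n$ as
$i_1,\dots,i_k,j_1,\dots,j_{n-k}$ so that $\varphi(x_{i_s})=u_s$ and
$\varphi(x_{j_s})=1$. Put
\[
f_\varphi=x_{j_1}\bigl(x_{j_2}\bigl(\cdots\bigl(x_{j_{n-k}}
[x_0,x_{i_1},\dots,x_{i_k}]\bigr)\cdots\bigr)\bigr),
\]
where the commutator means $x_0$ if $k=0$. For $e\in\Sigma\cup\{1\}$ we have
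\[
[z_{s-1},e]=\begin{cases}z_s,&e=u_s,\\0,&e\ne u_s,\end{cases}
\qquad\qquad
e\,z_k=\begin{cases}z_k,&e=1,\\0,&e\ne1.\end{cases}
\]
Hence $\varphi(f_\varphi)=z_k\ne0$, while $\psi(f_\varphi)=0$ for every other
substitution $\psi$ that sends $x_0$ to $z_0$ and $x_1,\dots,x_n$ into
$\Sigma\cup\{1\}$. So all the $f_\varphi$, for all $k$ together, are linearly
independent modulo $\Id(A^\#)$. The substitutions with $k=n$ take values in
$A$, so the corresponding $r_n$ polynomials are independent modulo $\Id(A)$.
\end{proof}

\subsection{}
We now estimate $r_n$ and $R_n$ for the word \eqref{word}.

\begin{lemma}\label{growth}
Let $u$ be given by \eqref{word}, where $w$ is periodic or Sturmian with slope
$\alpha$, and let $\beta=1/(m+\alpha)$. Then
$\lim\sqrt[n]{r_n}=\lim\sqrt[n]{R_n}=\Phi_d(\beta)$.
\end{lemma}

\begin{proof}
The block $U_k$ has length $dm_k\le d(m+1)$. A subword $v$ of $u$ of length
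$n$ that starts in $U_k$ is determined by its starting place within that block
and by $w_k\ldots w_{k+n-1}$. So there are at most $d(m+1)\Comp_w(n)=O(n)$
such subwords.

Apart from boundedly many letters at its ends, $v$ consists of $t\ge0$
consecutive blocks. By Proposition~\ref{p1}(1), $n=dt(m+\alpha)+O(1)$, the
letter $b$ occurs in $v$
\[
dt+O(1)=\beta n+O(1)
\]
times, and each $a_i$ occurs
\[
t(m+\alpha-1)+O(1)=\tfrac{1-\beta}{d}\,n+O(1)
\]
times. The implied constants do not depend on $v$. By \eqref{stirling} and the
continuity of $\Phi$, we get $\sqrt[n]{M(v)}\to\Phi_d(\beta)$ uniformly in
$v$. Finally, $r_n$ is one of the numbers $M(v)$, and $R_n$ is a sum of $O(n)$
of them.
\end{proof}

The three lemmas give $r_n\le c_{n+1}(A)\le(n+1)R_n$, with the same
exponential growth on both sides. This proves the first main result.

\begin{theorem}[{\cite[Theorem 1]{ZR}}]\label{t1}
Let $m\ge2$ and $d\ge1$, and let $w$ be a periodic or Sturmian word with slope
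$\alpha$. Then the PI-exponent of $A=A(m,d,w)$ exists, and
\[
\exp(A)=\Phi_d\Bigl(\frac1{m+\alpha}\Bigr)=
\Phi\Bigl(\underbrace{\frac{m+\alpha-1}{d(m+\alpha)},\dots,
\frac{m+\alpha-1}{d(m+\alpha)}}_{d},\frac1{m+\alpha}\Bigr).
\]
\end{theorem}

The hypotheses $d\le m-1$ and $\operatorname{char}F=0$ of \cite{ZR} are not
needed. (In the arXiv version of \cite{ZR} the numerators are misprinted as
$m+\alpha+1$. The arguments of $\Phi$ must sum to $1$.)

\section{Exponents after adjoining a unit}

\subsection{}
The second main result follows from the same three lemmas.

\begin{theorem}[{\cite[Theorem 2]{ZR}}]\label{t2}
Let $A=A(m,d,w)$ be as in Theorem~\ref{t1}. Then $\exp(A^\#)$ exists and
equals $\exp(A)+1$.
\end{theorem}

\begin{proof}
Put $\gamma=\exp(A)\ge1$ and fix $0<\varepsilon<1$. By Lemma~\ref{growth},
there is $K>0$ such that
$K^{-1}(\gamma-\varepsilon)^k\le r_k\le R_k\le K(\gamma+\varepsilon)^k$ for
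all $k\ge0$. Lemmas~\ref{upper} and~\ref{lower} and the binomial theorem give
\[
K^{-1}(1+\gamma-\varepsilon)^n\le c_{n+1}(A^\#)\le
K(n+1)(1+\gamma+\varepsilon)^n.
\]
Take $(n+1)$th roots, let $n\to\infty$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{}
We finish with the two consequences drawn in \cite{ZR}.

\begin{corollary}\label{c1}
Every real number $\gamma\ge2$ is the PI-exponent of a unital algebra.
\end{corollary}

\begin{proof}
Fix $d\ge1$. As $m$ runs over the integers $m\ge d+1$ and $\alpha$ over
$[0,1]$, the number $\beta=1/(m+\alpha)$ runs over $(0,\frac1{d+1}]$. Every
slope $\alpha$ occurs, by Proposition~\ref{p1}(2). The function $\Phi_d$ is
continuous, with $\Phi_d(0)=d$ and $\Phi_d(\frac1{d+1})=d+1$. So the exponents
of the algebras $A(m,d,w)$ cover $(d,d+1]$, and those of $A(m,d,w)^\#$ cover
$(d+1,d+2]$. This settles all $\gamma>2$.

For $\gamma=2$, take $u=aaa\ldots$\,. Then $r_k=R_k=1$, and
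Lemmas~\ref{upper} and~\ref{lower} give
$2^n\le c_{n+1}(A(u)^\#)\le(n+1)2^n$.
\end{proof}

\begin{corollary}\label{c2}
The PI-exponents of finite-dimensional unital algebras are dense in
$[2,\infty)$.
\end{corollary}

\begin{proof}
For rational $\alpha$, choose $w$ periodic. Then the word \eqref{word} has
some period $T$. Define $B$ by the table \eqref{table}, with the indices of
the $z_p$ read modulo $T$. This is an algebra of dimension $T+d+1$. Property
$(*)$ and the proofs of Lemmas~\ref{upper} and~\ref{lower} hold for $B$ word
for word. Hence $\exp(B^\#)=\Phi_d(\beta)+1$, as in Theorem~\ref{t2}. Every
rational $\beta\in(0,\frac1{d+1}]$ arises in this way. By continuity, these
exponents are dense in $[d+1,d+2]$ for each $d\ge1$.
\end{proof}

\end{document}
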